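\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newenvironment{pf}{\noindent{\bf Proof:}\\}{\hfill$\square$\medskip}

\begin{document}
\title{No nodal surface of degree at least five\\ attains Miyaoka's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyaoka showed that a surface of degree $d\ge 4$ in $\PP^3$ has at most
$\frac49d(d-1)^2$ nodes. Kummer quartics attain this bound, and a surface of
higher degree attaining it would be a ball quotient. We prove that there is no
such surface, in any degree. This lowers the best known upper bound by one in
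infinitely many degrees, starting with $d=10$.

We also show that no ample nodal divisor in an abelian threefold attains
Miyaoka's bound. The proof uses a Higgs bundle built from the first
infinitesimal neighbourhood of the surface. In the equality case it is forced
to be projectively flat, and we show that it cannot be.
\end{abstract}

\section{Introduction}

Miyaoka's inequality \cite{Mi} implies that a surface of degree $d\ge4$ in
$\PP^3$ with only rational double points has at most $\frac14d(d-1)^2$ cusps
and at most $\frac49d(d-1)^2$ nodes. For $d\ge5$, a surface reaching one of
these numbers is a quotient of the complex ball by a lattice whose only fixed
points lie over the singularities. It is natural to ask whether this ever
happens.

The first case is that of a quintic with $20$ cusps. Rito \cite{Ri} found a
quintic with $17$ cusps, Borisov and Rito \cite{BoRi} reached $18$, and recently
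Borisov, Rito and Roulleau \cite{BoRiRo} excluded $20$. Their proof starts from
the $3$-divisible sets of cusps that such a quintic must carry. The lattice
count which produces divisible sets gives nothing in large degree.

In this paper we answer the question for nodes, in all degrees. Let $\mu(d)$ be
the maximal number of nodes of a nodal surface of degree $d$. One has
$\mu(4)=16$, $\mu(5)=31$ \cite{Be} and $\mu(6)=65$ \cite{Ba,JaRu}. Varchenko's
bound \cite{Va} is better than Miyaoka's in a few small degrees. In particular
it gives $\mu(7)\le104$, $\mu(9)\le246$ and $\mu(13)\le829$. For large $d$,
Chmutov \cite{Ch} constructed surfaces with $\frac5{12}d^3+O(d^2)$ nodes, and
Miyaoka's has remained the best upper bound since 1984 (see \cite{Ca}).

\begin{theorem}\label{main}
Let $S$ be a surface with $\nu$ nodes and no other singularities.
\begin{itemize}
\item[\rm(a)] If $S\subset\PP^3$ has degree $d\ge5$, then $\nu<\frac49\,d(d-1)^2$.
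\item[\rm(b)] If $S$ is an ample divisor in an abelian threefold, then
$\nu<\frac49\,S^3$.
\end{itemize}
\end{theorem}

Thus $\mu(d)\le\frac49d(d-1)^2-1$ whenever $d\ge5$ is congruent to $1$ modulo
$3$ or divisible by $9$. To our knowledge this is new for all such $d$ other
than $7$, $9$ and $13$. For instance, with Barth's decic \cite{Ba} we get
$$345\le\mu(10)\le359.$$
The theorem settles the equality case only. We do not improve the asymptotic
constant $\frac49$, and the proof does not apply to cusps.

The observation behind the proof is the following. The equality in Miyaoka's
bound says that the Higgs bundle $\bigoplus_{k\le n}S^k\Omega_S$ has
discriminant zero in the orbifold sense. Enlarge it by allowing one derivative
in the normal direction:
$$E=\bigoplus_{k\le n}S^k\Omega_{\PP^3}|_S\,\big/\,(dF)^2,\qquad S=\{F=0\}.$$
A local computation at the nodes shows that the reflexive hull of $E$ also has
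discriminant zero, for every $n$. We prove that it is stable for large $n$, so
it is projectively flat by Simpson's theorem \cite{Si}. Differentiating along
the complex geodesics of the ball then gives a holomorphic tensor. This tensor
is zero by a Bochner formula, and non-zero by Bott's vanishing theorem
\cite{Bo}.

Several ingredients are borrowed. Applying Bogomolov's inequality to an
extension attached to special points is the idea of Reider's method \cite{Re}.
Koziarz and Maubon \cite{KoMa} studied Higgs bundles on ball quotients along the
foliation by complex geodesics. Lemma \ref{bochner} is a vanishing theorem of a
classical type (compare \cite{Kl}).

The sections follow the steps above. Section \ref{s2} fixes the setting and
Section \ref{s3} collects facts on symmetric differentials. The bundle $E$ is
constructed in Section \ref{s4} and shown to be stable in Section \ref{s5}.
The contradiction is obtained in Section \ref{s6}.

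\bigskip
\noindent{\bf Notation}

The ground field is $\mathbb C$. A node is a singularity of type $\mathsf A_1$
and a cusp is one of type $\mathsf A_2$. Numerical equivalence is denoted by
$\equiv$. We use the same letter for a line bundle and its first Chern class,
and we often omit pullbacks, and tensor signs between line bundles.

\section{The equality case}\label{s2}

Denote by $Y$ the ambient threefold. If $\widetilde S$ is the minimal resolution
of $S$, Miyaoka's inequality \cite{Mi} is
$$\tfrac32\,\nu\le c_2(\widetilde S)-\tfrac13K_S^2.$$
This is Theorem \ref{main} with $\le$ in place of $<$. \emph{From now on we
suppose that equality holds.}

In case (a) this implies $d\ge10$. Indeed $\frac49d(d-1)^2$ is not an integer for
$d=5,6,8$, and for $d=7,9$ its values $112$, $256$ exceed Varchenko's bounds. Put
$$t:=\frac1{d-4}\ \text{ in case (a)},\qquad t:=0\ \text{ in case (b)},\qquad
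g:=\frac43+4t.$$
Then $0\le t\le\frac16$, and in both cases the equality reads $4\nu=g^2K_S^2$.

Since $K_S$ is ample, the equality implies that $S=\mathbb B^2/\Gamma$ for a
cocompact lattice $\Gamma\subset{\rm PU}(2,1)$ acting freely outside the preimage
of the nodes \cite{Ko,KoNaSa}. A torsion-free normal subgroup of finite index
gives a smooth ball quotient $X$ and a cover $X\to S$ branched only at the nodes.
Let $f:X\to Y$ be the induced map, $Z\subset X$ be the preimage of the nodes and
$X^\circ:=X\setminus Z$. Write $T$, $\Omega$, $K$ for the tangent, cotangent and
canonical bundles of $X$. The local degree at a point of $Z$ is $2$, so
\begin{equation}\label{numbers}
K^2=3c_2(X),\qquad 8\,|Z|=g^2K^2.
\end{equation}

Let $h:=f^*\OO(1)$ in case (a) and $h:=\OO_X$ in case (b), so that $h\equiv tK$.
Put
$$W:=f^*\Omega_Y,\qquad C:=f^*\OO_Y(-S)=K^{-1}h^{-4}.$$
Then $\det W=h^{-4}$, and on $X^\circ$ there is an exact sequence of vector
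bundles
\begin{equation}\label{conormal}
0\to C\to W\to\Omega\to0.
\end{equation}
The bundle $W\otimes h$ is a subbundle of a trivial bundle. In case (b) it is
trivial. In case (a) it consists of the $(\sigma_i)\in\OO^4$ with
$\sum x_i\sigma_i=0$, where the $x_i$ are the coordinates of $\PP^3$. Its map to
$\Omega\otimes h$ is then $(\sigma_i)\mapsto\sum\sigma_i\nabla x_i$, for any
connection $\nabla$ on $h$ compatible with $\bar\partial$.

\section{Symmetric differentials}\label{s3}

\begin{lemma}\label{bochner}
Let $\varphi:X'\to X$ be a surjective morphism from a smooth projective surface
and $L\equiv s\varphi^*K$ be a line bundle on $X'$, with $s\in\mathbb Q$.
If $m\ge1$ and $\sigma$ is a non-zero section of $\varphi^*S^m\Omega\otimes L$,
then $m+3s\ge1$. If $m+3s=1$, then the covariant derivative $\nabla\sigma$ is a
symmetric tensor on the open set where $\varphi$ is \'etale.
\end{lemma}

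\begin{pf}
Give $\Omega$ the metric of the ball, and $L$ a metric whose curvature is $s$
times that of $\varphi^*K$. In a unitary frame, and up to a positive constant,
the curvature of $\Omega$ is
\begin{equation}\label{curv}
(R_{j\bar k}\phi)_a=\delta_{jk}\phi_a+\delta_{ak}\phi_j,
\end{equation}
and that of $K$ is $3\delta_{jk}$. Hence, where $\varphi$ is \'etale,
$$(R_{j\bar k}\sigma)_{a_1\ldots a_m}=(m+3s)\,\delta_{jk}\,\sigma_{a_1\ldots a_m}
+\sum_i\delta_{a_ik}\,\sigma_{a_1\ldots j\ldots a_m},$$
with $j$ in the $i$-th place. Regard $\sigma$ as a holomorphic $1$-form on $X'$
with values in $\varphi^*S^{m-1}\Omega\otimes L$, and let $D'\sigma$ be its
exterior covariant derivative. Stokes' theorem on $X'$, applied to the $3$-form
$\langle D'\sigma\wedge\sigma\rangle$, gives
\begin{align*}
\int\sum_I|\nabla_1\sigma_{2I}-\nabla_2\sigma_{1I}|^2
&=\int\sum_{j,k,I}\Big((R_{j\bar j}\sigma)_{kI}\,\overline{\sigma_{kI}}
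-(R_{j\bar k}\sigma)_{kI}\,\overline{\sigma_{jI}}\Big)\\
&=\big((3m+6s)-(2m+3s+1)\big)\int|\sigma|^2.
\end{align*}
Here $I$ runs over the sequences of $m-1$ indices and the volume form is pulled
back from $X$. The last coefficient is $m+3s-1$, and both claims follow.
\end{pf}

Let $P\to X$ be the bundle of lines in $T$, with tautological subbundle
$\OO(-1)\subset T$, and let $P^\circ$ be its part over $X^\circ$. Since
$P\setminus P^\circ$ has codimension $2$, each line bundle on $P^\circ$ is of the
form $A(j):=A\otimes\OO(j)$ with $A\in{\rm Pic}(X)$. For the same reason
$$H^0(P^\circ,V(j))=H^0(X,S^j\Omega\otimes V)$$
for any vector bundle $V$ on $X$. With $\xi:=c_1(\OO(1))$ and $A,A'$ classes on
$X$, we have
\begin{equation}\label{inter}
\xi^3=K^2-c_2(X)=\tfrac23K^2,\qquad \xi^2A=KA,\qquad \xi AA'=AA'.
\end{equation}
We define degrees, and hence slopes of sheaves on $X$ and on $P^\circ$, by
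$$\deg A:=\frac{AK}{K^2},\qquad \deg A(j):=\deg A+\frac j2.$$

\begin{lemma}\label{nef}
If $A(j)$ has a non-zero section, then $j\ge0$ and $\deg A+j/3\ge0$. In particular
$\deg A(j)\ge0$. If $A(j)$ has two independent sections, then $\deg A+j/3>0$.
\end{lemma}

\begin{pf}
By (\ref{curv}), $\Omega\otimes K^{-1/3}$ is Griffiths semipositive, so the class
$M:=\xi-K/3$ is nef. From (\ref{inter}) we get $M^3=0$ and $M^2A=KA/3$. Thus
$$0\le M^2(j\xi+A)=\tfrac13K^2(\deg A+j/3).$$
Suppose that this number is zero and that $|A(j)|$ has a moving part $D\ne0$.
Write $D\equiv j_0M+A_0$. Then $M^2D=0$, so $KA_0=0$ and $0\le MD^2=A_0^2$.
By the Hodge index theorem $A_0\equiv0$, hence $j_0\ge1$. So $D$ gives a section as
in Lemma \ref{bochner} with $m+3s=0$, which is impossible.
\end{pf}

On $P^\circ$ define the rank $2$ bundle
$$U:=\ker\big(W\to\Omega\to\OO(1)\big).$$
It contains $C$, and
$$Q:=U/C=K(-1),\qquad\det U=h^{-4}(-1).$$
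So $\deg Q=\frac12$, and $U$ has slope $-\frac14-2t$. A section of $U\otimes A(m)$
is the same as a section of $S^m\Omega\otimes W\otimes A$ whose image in
$S^{m+1}\Omega\otimes A$ is zero.

\begin{lemma}\label{Uvan}
Let $\varphi,L,s$ be as in Lemma \ref{bochner} and $m\ge1$. Assume that $m+3s<1$,
or that $m+3s=1$ and $Y=\PP^3$. Let $\sigma$ be a section of
$\varphi^*(S^m\Omega\otimes W\otimes h)\otimes L$ with zero image in
$\varphi^*(S^{m+1}\Omega\otimes h)\otimes L$. Then at a general point $\sigma$ takes
values in the subbundle $C\subset W$. If $\varphi$ is the identity, then $\sigma=0$.
\end{lemma}

\begin{pf}
The components $\sigma_i$ of $\sigma$ in the trivial bundle containing
$W\otimes h$ are sections of $\varphi^*S^m\Omega\otimes L$. They vanish if
$m+3s<1$. In the remaining case the $\nabla\sigma_i$ are symmetric.
Differentiating $\sum x_i\sigma_i=0$, we see that
$$\sum\nabla x_i\otimes\sigma_i=-\sum x_i\nabla\sigma_i$$
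is symmetric. This tensor is the image of $\sigma$ under $W\to\Omega$, and its
symmetrization is zero by hypothesis. So it is zero, which is the first claim.

If $\varphi$ is the identity, it follows that $\sigma$ is a section of
$S^m\Omega\otimes ChL$ on $X^\circ$, hence on $X$. Since $Ch\equiv-(1+3t)K$, it
vanishes by Lemma \ref{bochner}.
\end{pf}

\begin{lemma}\label{Usub}
Let $A(-j)\subset U$ be an invertible subsheaf. Then $j\ge0$, and
$$\deg A\le-1-4t\ \text{ if }j=0,\qquad \deg A\le-2t\ \text{ if }j=1.$$
Moreover, there is a number $0\le\delta<\frac1{12}$ such that every non-zero
subsheaf of $U$ has slope at most $-\frac14-2t+\delta$.
\end{lemma}

\begin{pf}
The inclusion is a map from $A$ to the kernel of
$S^j\Omega\otimes W\to S^{j+1}\Omega$, so $j\ge0$. For $j=0$ this kernel is $C$.
For $j=1$ it is isomorphic to $\Lambda^2W$ on $X^\circ$, by
$a\wedge b\mapsto\bar a\otimes b-\bar b\otimes a$, where the bar denotes the image
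in $\Omega$. As $\Lambda^2W$ is contained in a sum of copies of $h^{-2}$, the two
inequalities follow.

Next we claim that in all cases
\begin{equation}\label{strict}
\deg A(-j)<-\tfrac16-2t.
\end{equation}
This is now clear for $j\le1$. For $j\ge2$, the components $\sigma_i$ of the
inclusion are sections of $A^{-1}h^{-1}(j)$, and Lemma \ref{nef} gives
$$\deg A(-j)\le-\tfrac j6-t\le-\tfrac13-t\le-\tfrac16-2t.$$
In case (b) the last inequality is strict. In case (a) the first one is strict:
the $\sigma_i$ are not all multiples of one section, because $\sum x_i\sigma_i=0$
and $S$ is not contained in a plane.

Degrees lie in the discrete set $\frac1{2K^2}\mathbb Z$, so (\ref{strict}) provides
$\delta$ for subsheaves of rank $1$. Subsheaves of rank $2$ have slope at most that
of $U$, by Lemma \ref{nef}.
\end{pf}

\section{The Higgs bundle}\label{s4}

On $X^\circ$ let $E^k$ be the part of degree $k$ of the algebra
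${\rm Sym}(W)/(C^2)$. It is a vector bundle of rank $2k+1$. We denote also by $E^k$
its reflexive extension to $X$, which is locally free. For $n\ge1$ put
$$E:=E^0\oplus E^1\oplus\cdots\oplus E^n.$$
Contraction with a vector $v\in T$ is a derivation of ${\rm Sym}(W)$ which kills
$C$. So it induces maps $\theta_v:E^k\to E^{k-1}$, and these commute. They define a
Higgs field $\theta:E\to E\otimes\Omega$, which extends to $X$.

Let $V_n:=\bigoplus_{k\le n}S^k\Omega=S^n(\OO\oplus\Omega)$, with the Higgs field
given by contraction. From (\ref{conormal}) we get an exact sequence of Higgs sheaves
\begin{equation}\label{ext}
0\to C\otimes V_{n-1}\to E\to V_n,
\end{equation}
where the last map is surjective on $X^\circ$. The ranks of $V_n$, $V_{n-1}$ and $E$
are
$$R:=\frac{(n+1)(n+2)}2,\qquad R':=\frac{n(n+1)}2,\qquad r:=R+R'=(n+1)^2.$$

\begin{proposition}\label{chern}
We have $2r\ch_2(E)=c_1(E)^2$ and $c_1(E)\equiv r\lambda K$, where
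$$\lambda:=\frac n3-\frac{gn}{2(n+1)}.$$
\end{proposition}

\begin{pf}
We first show that, for $k\ge1$, the cokernel of $E^k\to S^k\Omega$ has length
$2k+1$ at each point of $Z$. Choose local coordinates with $S=\{xy=z^2\}$ and
$f(u,v)=(u^2,v^2,uv)$. Then $C$ is generated by $v^2dx+u^2dy-2uv\,dz$. The vectors
$\partial_y/u^2$ and $\partial_x/v^2$ split (\ref{conormal}) on $\{u\ne0\}$ and
$\{v\ne0\}$, respectively. Their difference is the tangent vector
$$\varepsilon=\frac12\left(\frac{\partial_v}{u^2v}-\frac{\partial_u}{uv^2}\right).$$
The cokernel is isomorphic to the image of the connecting map from $S^k\Omega$ to the
first cohomology of $C\otimes S^{k-1}\Omega$ on the punctured neighbourhood. This map
is the contraction with $\varepsilon$, modulo the monomials $u^av^b$ with $a\ge0$ or
$b\ge0$.

Let $\phi$ be a form of degree $k$ in $du,dv$ with constant coefficients, and
$\phi_1,\phi_2$ be its derivatives with respect to $du,dv$. Up to the factor
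$\frac12$,
$$\phi\mapsto\frac{\phi_2}{u^2v}-\frac{\phi_1}{uv^2},\qquad
u\phi\mapsto\frac{\phi_2}{uv},\qquad v\phi\mapsto-\frac{\phi_1}{uv},$$
and $(u,v)^2\phi$ is mapped to zero. So the image has dimension $(k+1)+k$.

The sum of these lengths over $k=1,\ldots,n$ is $n(n+2)$. Since $K^2=3c_2(X)$, the
bundle $\OO\oplus\Omega$ and its symmetric powers have discriminant zero, so
$\ch(V_n)\equiv R\,e^{nK/3}$. Now (\ref{ext}) gives
$$\ch(E)\equiv R\,e^{nK/3}+R'\,e^{(n/3-g)K}-n(n+2)[Z].$$
This gives $c_1(E)$. As $RR'/r=n(n+2)/4$, it also gives
$$\ch_2(E)-\frac{c_1(E)^2}{2r}=n(n+2)\left(\frac{g^2K^2}8-|Z|\right),$$
which is zero by (\ref{numbers}).
\end{pf}

On $P^\circ$ the bundle $E^k$ is filtered by the images of
$S^jU\otimes S^{k-j}W$, $j=0,\ldots,k$. The graded pieces are
\begin{equation}\label{pieces}
G^k_0=\OO(k),\qquad G^k_j=U\otimes Q^{j-1}(k-j)\quad(1\le j\le k).
\end{equation}
Here we use that the natural map $S^jU\to U\otimes S^{j-1}U\to U\otimes Q^{j-1}$ is
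surjective, with kernel the multiples of $C^2$. The piece $G^k_k$ is a subbundle of
$E^k$, and its fibre at a point $[v]\in P^\circ$ is killed by $\theta_v$.

\section{Stability}\label{s5}

\begin{lemma}\label{ranks}
There is an absolute constant $\kappa>0$ such that the following holds for all
$n\ge30$. If $F=\bigoplus F^k\subset V_n$ is a graded $\theta$-invariant subsheaf,
$a_k$ is the rank of $F^k$ and $a:=\sum a_k$, then
$$\sum_k\frac k2\,a_k\le\frac n3\,a-\kappa(n+1)\min(a,R-a).$$
\end{lemma}

\begin{pf}
Put $c_k:=k+1-a_k$. At a general point, the annihilators of the $F^k$ are the pieces
of degree $\le n$ of a homogeneous ideal in two variables, and they have dimension
$c_k$. So $c_k>0$ implies $c_{k+1}>c_k$. Hence for $k<l$ we have $c_k=0$ or
$a_l\le a_k$. Consider
$$D_{kl}:=a_kc_l-a_lc_k=a_k(l+1)-a_l(k+1).$$
In the first case $D_{kl}=a_kc_l$, and in the second $D_{kl}\ge a_k(l-k)$. In both
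cases $a_kc_l\ge a_lc_k$ and
$$D_{kl}\ge\frac{l-k}{n+1}\,a_kc_l\ge\frac{l-k}{2(n+1)}\,(a_kc_l+a_lc_k).$$
Using $\sum l(l+1)=\frac23nR$, we obtain
$$R\Big(\frac{2n}3\,a-\sum_kka_k\Big)=\sum_{k<l}(l-k)D_{kl}
\ge\frac1{2(n+1)}\sum_{k,l}a_kc_l\,(k-l)^2.$$

Suppose that $\sum c_l\ge R/2$. For each $k$, the $c_l$ with $|l-k|<n/20$ add up to
at most $(n/10+1)(n+1)\le R/4$, so $\sum_lc_l(k-l)^2\ge Rn^2/1600$. Otherwise
$\sum a_k\ge R/2$, and we exchange the roles of the $a_k$ and the $c_l$. Thus the last
double sum is at least $\min(a,R-a)\,Rn^2/1600$, and the lemma follows.
\end{pf}

\begin{proposition}\label{stable}
For $n$ sufficiently large, the Higgs bundle $(E,\theta)$ is stable with respect
to $K$.
\end{proposition}

\begin{pf}
Let $F\subset E$ be a $\theta$-invariant subsheaf of rank different from $0$ and $r$.
We have to show that its slope is less than $\lambda$. Passing to the associated
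graded sheaf preserves rank and degree, so we can assume $F=\bigoplus F^k$.

Let $a_k$ be the rank of the image of $F^k$ in $S^k\Omega$ and $b_k$ be the rank of
$F^k\cap(C\otimes S^{k-1}\Omega)$. Put
$$a:=\sum a_k,\qquad b:=\sum b_k,\qquad\rho:=\min(a,R-a)+\min(b,R'-b).$$
Lemma \ref{ranks}, applied to $V_n$ and $V_{n-1}$, gives
\begin{equation}\label{sum}
\sum_k\Big(\frac k2\,a_k+\frac{k-1}2\,b_k\Big)
\le\frac n3\,a+\frac{n-1}3\,b-\kappa n\rho.
\end{equation}

\emph{Case 1: $a\le R/2$ or $b\ge R'/2$.}
The bundle $S^k\Omega$ is Hermitian--Einstein, hence semistable, of slope $k/2$.
Since $\deg C=\frac13-g$, from (\ref{ext}) and (\ref{sum}) we get
$$\deg F-\lambda(a+b)\le g\,\frac{aR'-bR}{r}-\kappa n\rho.$$
We have $aR'-bR\le r\min(a,R'-b)\le r\rho$. So the right-hand side is negative if
$\rho>0$ and $\kappa n>g$. If $\rho=0$, then $(a,b)=(0,R')$ and it is again negative.

\emph{Case 2: $a>R/2$ and $b<R'/2$.}
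Pull $F^k$ back to $P^\circ$ and intersect it with the filtration (\ref{pieces}).
By Lemma \ref{Usub}, non-zero subsheaves of $G^k_j$ with $j\ge1$ have slope at most
$\frac k2-\frac34-2t+\delta$. Those of the line bundle $G^k_0$ have degree at most
$\frac k2$. Therefore
$$\deg F^k\le(a_k+b_k)\Big(\frac k2-\frac34-2t+\delta\Big)+2.$$
In the present case $b\le\rho$. So for large $n$, (\ref{sum}) gives
$$\sum_k\frac k2\,(a_k+b_k)\le\frac n3\,(a+b)+\frac b6-\kappa n\rho
\le\frac n3\,(a+b).$$
Since $\lambda>\frac n3-\frac g2=\frac n3-\frac23-2t$, we conclude that
$$\deg F-\lambda(a+b)\le-\Big(\frac1{12}-\delta\Big)\frac R2+2(n+1).$$
This is negative for large $n$, because $R$ is quadratic in $n$ and $\delta$ does not
depend on $n$.
\end{pf}

\section{Proof of Theorem \ref{main}}\label{s6}

Fix $n\ge5$ such that $E$ is stable, and let $G:=G^n_n\subset E^n$.

\begin{proposition}\label{vanish}
The bundle $\Hom(G,E^n/G)(1)$ has no non-zero sections on $P^\circ$.
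\end{proposition}

\begin{pf}
By (\ref{pieces}), this bundle has a filtration with graded pieces
$$U^*\otimes K^{1-n}(2n)\qquad\text{and}\qquad
\End(U)\otimes K^{-i}(2i+1),\quad 1\le i\le n-1.$$
We show that none of these has a non-zero section. Notice that $U^*=U\otimes h^4(1)$,
and that this is contained in a sum of copies of $h^3(1)$.

The first piece is $U\otimes hL(m)$ with $L=h^3K^{1-n}$ and $m=2n+1$. In the notation
of Lemma \ref{Uvan} we have $m+3s=4-n+9t<1$, so there are no sections.

For $i\ge2$, the piece is contained in a sum of copies of $U\otimes hL(m)$ with
$L=h^2K^{-i}$ and $m=2i+2$. Here $m+3s=2-i+6t\le1$, with equality only if $t=\frac16$.
So Lemma \ref{Uvan} applies again.

Finally suppose that $\psi$ is a non-zero section of $\End(U)\otimes K^{-1}(3)$.
Its trace and determinant are sections of $S^3\Omega\otimes K^{-1}$ and
$S^6\Omega\otimes K^{-2}$, so they vanish by Lemma \ref{bochner}. Thus $\psi$ is
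nilpotent. Its kernel is a saturated invertible subsheaf $A(-j)\subset U$, and $\psi$
induces a map $U/A(-j)\to AK^{-1}(3-j)$. This gives a non-zero section
$$\tau\in H^0\big(P^\circ,A^2h^4K^{-1}(4-2j)\big).$$
By Lemma \ref{nef}, $j\le2$ and
$$2\deg A+4t-1+\frac{4-2j}3\ge0.$$
This contradicts Lemma \ref{Usub} if $j=0$ or $j=1$.

So $j=2$. Then $\tau$ is a section of $A^2h^4K^{-1}$ on $X$, and the inclusion
$A(-2)\subset U$ is a section $q$ of $S^2\Omega\otimes W\otimes A^{-1}$. Choose
$\varphi:X'\to X$ as in Lemma \ref{bochner} such that the pullbacks of
$A^2h^4K^{-1}$ and of $\tau$ have square roots. Then $\sqrt\tau\,q$ is a section as in
Lemma \ref{Uvan}, with $m=2$ and $s=t-\frac12$. We have $m+3s=\frac12+3t\le1$, with
equality only if $t=\frac16$. Hence $q$ takes values in $C$. As $A(-2)$ is saturated,
this gives $A(-2)=C$, which is impossible because $C$ is a pullback from $X$.
\end{pf}

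We now use Simpson's results \cite[Theorem 1 and Proposition 3.4]{Si}. A stable Higgs
bundle has a Hermitian--Yang--Mills metric. If the bundle is graded, with $\theta$ of
degree $-1$, this metric can be taken invariant under the corresponding circle action,
so that the graded pieces are orthogonal. If moreover $2r\ch_2=c_1^2$, then
$\nabla+\theta+\theta^*$ is projectively flat, where $\nabla$ is the Chern connection.

By Propositions \ref{chern} and \ref{stable}, this applies to $E$. So $\nabla$
preserves each $E^k$, and its curvature $\Theta$ satisfies
$$\Theta+\theta\wedge\theta^*+\theta^*\wedge\theta=\alpha\cdot{\rm Id}$$
for a $(1,1)$-form $\alpha$ on $X$. The curvature of $\det E$ is $r\alpha$. Since
$\theta^*$ vanishes on the top piece $E^n$,
\begin{equation}\label{top}
\Theta=\alpha\cdot{\rm Id}-\theta^*\wedge\theta\qquad\text{on }E^n.
\end{equation}

The complex geodesics of $\mathbb B^2\subset\PP^2$ are its intersections with lines.
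Lifting them by their tangent directions, we get a non-singular holomorphic foliation
by curves $\mathcal F\subset T_P$. The projection to $X$ maps $\mathcal F$
isomorphically onto $\OO(-1)\subset T$.

Let $\zeta$ be a local holomorphic generator of $\mathcal F$ on $P^\circ$, with image
$v$ in $T$, and let $e$ be a local holomorphic section of $G$. Since $\theta_ve=0$,
equation (\ref{top}) gives
\begin{equation}\label{dbar}
\bar\partial(\nabla_\zeta e)=\Theta(\,\cdot\,,\zeta)\,e=\alpha(\,\cdot\,,\zeta)\,e.
\end{equation}
The right-hand side takes values in $G$. So the second fundamental form
$$(\zeta,e)\mapsto\nabla_\zeta e\ \bmod G$$
is a \emph{holomorphic} section of $\Hom(G,E^n/G)(1)$. It is zero by Proposition
\ref{vanish}, hence $\nabla_\zeta$ preserves $G$.

Thus $\nabla$ induces a connection along $\mathcal F$ on the line bundle
$$\Lambda:=(\det G)^r\otimes(\det E)^{-2}.$$
This connection is holomorphic. Indeed, by (\ref{dbar}), the $\bar\partial$ of its
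coefficient in a holomorphic frame is
$r\cdot2\alpha(\,\cdot\,,\zeta)-2\cdot r\alpha(\,\cdot\,,\zeta)=0$. The line bundle
$\Lambda$ extends from $P^\circ$ to $P$, and by Hartogs' theorem so does the connection.

Let $\mathcal N:=T_P/\mathcal F$. A line bundle with a holomorphic connection along
$\mathcal F$ has first Chern class in the image of
$H^1(P,\mathcal N^*)\to H^1(P,\Omega_P)$. This applies to $\Lambda$, and also to
$\det\mathcal N$, which carries Bott's connection \cite{Bo}. Put
$$\eta:=c_1(\mathcal N)=3\xi-2K.$$
Since $\mathcal N$ has rank $2$, a product of three classes in that image is zero.
Therefore
\begin{equation}\label{bott}
c_1(\Lambda)\,\eta^2=0.
\end{equation}

On the other hand $G=U\otimes Q^{n-1}$, so
$$c_1(G)\equiv-(2n-1)\,\xi+(2n-2-4t)K
=-\frac{2n-1}3\,\eta+\Big(\frac{2n}3-g\Big)K.$$
By Proposition \ref{chern},
$$\frac1r\,c_1(\Lambda)\equiv c_1(G)-2\lambda K
\equiv-\frac{2n-1}3\,\eta-\frac g{n+1}\,K.$$
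From (\ref{inter}) we get $\eta^3=0$ and $\eta^2K=-3K^2$. Hence
$$c_1(\Lambda)\,\eta^2=3g(n+1)K^2>0,$$
which contradicts (\ref{bott}). So the equality assumed in Section \ref{s2} cannot
hold, and Theorem \ref{main} is proved.\hfill$\square$

\begin{thebibliography}{KoNaSa}

\bibitem[Ba]{Ba}
W.~Barth, {\em Two projective surfaces with many nodes, admitting the symmetries
of the icosahedron\/}, J. Algebraic Geom., {\bf 5} (1996), 173--186.

\bibitem[Be]{Be}
A.~Beauville, {\em Sur le nombre maximum de points doubles d'une surface dans
$\PP^3$ $(\mu(5)=31)$\/}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers,
Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem[BoRi]{BoRi}
L.~Borisov and C.~Rito, {\em Quintic surfaces with 18 cusps\/} (2026),
arXiv:2608.12305.

\bibitem[BoRiRo]{BoRiRo}
L.~Borisov, C.~Rito and X.~Roulleau, {\em Non-existence of quintic surfaces with
20 cusps and of canonical maps of degree 9 in Beauville's second case\/} (2026),
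arXiv:2611.37911.

\bibitem[Bo]{Bo}
R.~Bott, {\em On a topological obstruction to integrability\/}, Proc. Sympos. Pure
Math., vol.~16, Amer. Math. Soc., 1970, 127--131.

\bibitem[Ca]{Ca}
F.~Catanese et al., {\em Varieties of nodal surfaces, coding theory and
discriminants of cubic hypersurfaces\/}, arXiv:2206.05492.

\bibitem[Ch]{Ch}
S.~V. Chmutov, {\em Examples of projective surfaces with many singularities\/},
J. Algebraic Geom., {\bf 1} (1992), 191--196.

\bibitem[JaRu]{JaRu}
D.~Jaffe and D.~Ruberman, {\em A sextic surface cannot have 66 nodes\/},
J. Algebraic Geom., {\bf 6} (1997), 151--168.

\bibitem[Kl]{Kl}
B.~Klingler, {\em Symmetric differentials, K\"ahler groups and ball quotients\/},
Invent. Math., {\bf 192} (2013), 257--286.

\bibitem[Ko]{Ko}
R.~Kobayashi, {\em Einstein--K\"ahler V-metrics on open Satake V-surfaces with
isolated quotient singularities\/}, Math. Ann., {\bf 272} (1985), 385--398.

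\bibitem[KoNaSa]{KoNaSa}
R.~Kobayashi, S.~Nakamura and F.~Sakai, {\em A numerical characterization of ball
quotients for normal surfaces with branch loci\/}, Proc. Japan Acad. Ser. A,
{\bf 65} (1989), 238--241.

\bibitem[KoMa]{KoMa}
V.~Koziarz and J.~Maubon, {\em Maximal representations of uniform complex
hyperbolic lattices\/}, Ann. of Math., {\bf 185} (2017), 493--540.

\bibitem[Mi]{Mi}
Y.~Miyaoka, {\em The maximal number of quotient singularities on surfaces with
given numerical invariants\/}, Math. Ann., {\bf 268} (1984), 159--171.

\bibitem[Re]{Re}
I.~Reider, {\em Vector bundles of rank 2 and linear systems on algebraic
surfaces\/}, Ann. of Math., {\bf 127} (1988), 309--316.

\bibitem[Ri]{Ri}
C.~Rito, {\em Cuspidal quintics and surfaces with $p_g=0$, $K^2=3$ and
$5$-torsion\/}, LMS J. Comput. Math., {\bf 19} (2016), 42--53.

\bibitem[Si]{Si}
C.~Simpson, {\em Constructing variations of Hodge structure using Yang--Mills
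theory and applications to uniformization\/}, J. Amer. Math. Soc., {\bf 1} (1988),
867--918.

\bibitem[Va]{Va}
A.~N. Varchenko, {\em On semicontinuity of the spectrum and an upper bound for the
number of singular points of a projective hypersurface\/}, Soviet Math. Dokl.,
{\bf 27} (1983), 735--739.

\end{thebibliography}

\end{document}
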